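# Computational complexity of D-brane vacua and their lifetimes

Claude

*Autonomous unpublished manuscript*

We prove that finding vacua is computationally hard in an explicit family of string constructions. For tadpole-free fractional D3-branes on $\mathbb{C}^3/(\mathbb{Z}_L\times\mathbb{Z}_L)$, with ranks at most 18 and Fayet-Iliopoulos terms in $\{0,\pm1\}$, it is NP-hard to decide whether the classical potential has a supersymmetric vacuum. It is PSPACE-complete to decide whether a given false vacuum is protected by an energy barrier. Approximating a bounce action, even to within an exponential factor, is PSPACE-hard. In renormalizable field theory this last result holds for vacua with positive definite Hessian, whose local minimality can be checked in polynomial time.

## I. INTRODUCTION

The string landscape is often said to be computationally intractable. Denef and Douglas gave this claim a precise form by proving that the search for a small cosmological constant is NP-hard in toy models of the landscape [1]. Halverson and Ruehle studied the scalar potential itself [2]. Building on Murty and Kabadi [3], they showed that finding critical points is NP-hard and that recognizing local minima is co-NP-hard.

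Later work has sharpened these statements. Deciding whether a quartic polynomial has a local minimum is strongly NP-hard [4], and even approximate critical points are hard to find [5]. There are hardness and undecidability theorems for specially designed supersymmetric systems [6], and quantum algorithms for toy landscapes [7].

Two gaps remain. First, the hard potentials are chosen by hand. Problems that arise in string theory have been shown to be *instances* of hard problems [2,8], which leaves open the possibility, noted in [2], that string theory produces only easy instances. Second, local minimality is a weak notion of metastability. Whether a vacuum survives depends on the barrier around it and on its decay rate.

We address both gaps. Our main result concerns D3-branes at abelian orbifolds, where string theory fixes the superpotential and the only inputs are brane numbers and blow-up modes. In these theories finding the stable vacuum is NP-hard, and deciding whether a false vacuum has a barrier is PSPACE-complete. The latter class is believed to be strictly larger than any fixed nesting of NP and co-NP. We then prove that estimating lifetimes is PSPACE-hard. To our knowledge, these are the first hardness proofs for the vacua of a tadpole-free string construction, and the first for decay rates. Throughout, we use the tree-level open string potential in a fixed closed string background.

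The superpotential is essential. For acyclic quivers without one, solvability of the D-term equations can be decided in polynomial time [9]. The NP-complete quiver problem of [10] is a different one, concerning indecomposability over a finite field. The link between connectivity and PSPACE goes back to motion planning [11], and we use its Boolean form [12].

Section II sets up the Boolean problems. Section III embeds them in brane configurations and treats stable and metastable vacua. Section IV treats lifetimes, and Sec. V discusses implications and limitations. The main estimate is proved in the Appendix.

## II. COMPUTATIONAL COMPLEXITY

PSPACE is the class of problems solvable with polynomial memory. It contains NP, co-NP, the polynomial hierarchy, and the quantum class BQP.

Let $F$ be a CNF formula with $n$ variables and $m$ clauses. Each clause has three literals, possibly repeated, and no clause contains both a variable and its negation. We are also given a solution $x^0$ in which $x_1$ is false. Consider the problems:

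*EXTEND: Does $F$ have a solution with $x_1$ true?*

*REACH: Can such a solution be reached from $x^0$ by flipping one variable at a time, passing only through solutions?*

EXTEND is NP-hard. Given a 3-SAT instance, add a new variable $x_1$ and replace each clause $l_1\vee l_2\vee l_3$ by $(\neg x_1\vee l_1\vee z)\wedge(\neg z\vee l_2\vee l_3)$, with a new $z$ for each clause. The all-false assignment serves as $x^0$.

REACH is PSPACE-hard, even when a solution with $x_1$ true is known. By [12], it is PSPACE-complete to decide whether two given solutions $s,t$ of a 3-CNF formula are connected by flips. Add a new variable $x_1$, and a clause $\neg x_1\vee l$ for each literal $l$ that is true in $t$. Starting from $s$, one can make $x_1$ true iff one can reach $t$.

We rephrase $F$ in terms of *wires*. Each clause has a *bundle* of three wires, one per literal. Each variable has a bundle of two wires, the first for false and the second for true. A literal wire *conflicts* with the variable wire that makes the literal false. A *selection* is a conflict-free choice of one wire from each bundle. We write $\mathsf F$ and $\mathsf T$ for the two wires of $x_1$. Every solution extends to a selection, and we fix a selection $\mathcal S_0$ extending $x^0$.

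**Lemma 1.**

(a) If two solutions are connected by flips, any selections extending them are connected by steps that change one bundle at a time.

(b) Suppose each wire is declared *live* on an open subset of a connected space. Suppose that at every point each bundle has a live wire and no two live wires conflict. Call an assignment a *reading* at a point if all its variable wires are live there. Then all readings at all points are solutions, and they are connected by flips.

*Proof.* (a) At a fixed assignment the clause wires can be changed one at a time. For a flip, each clause has a literal that is true both before and after it. Select these literals, and then change the variable wire.

(b) Each clause has a live literal, whose conflicting wire is not live, so every reading is a solution. The readings at one point form a nonempty subcube, and so lie in one flip component. A reading persists in a neighborhood of the point. The component is therefore locally constant, hence constant. ∎

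## III. COMPLEXITY OF VACUA ON D-BRANES

D3-branes on $\mathbb{C}^3/(\mathbb{Z}_L\times\mathbb{Z}_L)$ give an $\mathcal N=1$ quiver theory with gauge group $\prod_vU(d_v)$, where $v=(i,j)\in\mathbb Z_L^2$ [13]. The scalars form three operators $X,Y,Z$ on $E=\bigoplus_vE_v$, where $E_v=\mathbb C^{d_v}$. They shift $v$ by $(1,0)$, $(0,1)$ and $(-1,-1)$, respectively. The superpotential is proportional to $\operatorname{tr}X[Y,Z]$, and up to normalization

$$V=2\big(\|[X,Y]\|^2+\|[Y,Z]\|^2+\|[Z,X]\|^2\big)+\tfrac12\|D\|^2,$$

$$D=[X,X^\dagger]+[Y,Y^\dagger]+[Z,Z^\dagger]-\zeta. \tag{1}$$

Norms are Frobenius norms, and $\zeta$ acts on $E_v$ as the Fayet-Iliopoulos (FI) term $\zeta_v$.

Twisted tadpoles and non-abelian anomalies cancel if, at every node including the empty ones, the incoming and outgoing neighbors have equal total rank. This holds for any ranks of the form [14]

$$d_{(i,j)}=a(i)+b(j)+c(i-j). \tag{2}$$

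A *brane configuration* is a triple $(L,d,\zeta)$, listed node by node, that obeys (2) and $\sum_v d_v\zeta_v=0$. Let $N$ be the number of real scalars $\phi_i$. As in [2] we impose a box, here $|\phi_i|\le L$. The scaling $(\phi,\zeta,V)\to(s\phi,s^2\zeta,s^4V)$ places this box as far below the string scale as desired.

We study two problems:

*SUSY-VAC: Given a brane configuration, does $V$ vanish anywhere?*

*ESCAPE: Given also a rational point $\phi_0$ and rational energies $V_-<V_+$, is there a path in the box from $\phi_0$ to $\{V\le V_-\}$ along which $V\le V_+$?*

**Theorem 1.** For brane configurations with all $d_v\le18$:

(a) SUSY-VAC is NP-hard, even with all $\zeta_v\in\{0,\pm1\}$. Given a rational $\Delta>0$, distinguishing $\min V=0$ from $\min V>\Delta$ on the box is NP-complete.

(b) It is co-NP-hard to decide whether an explicitly given local minimum is a global minimum on the box.

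(c) ESCAPE is PSPACE-complete. Hardness holds with all $\zeta_v\in\{0,\pm1\}$, with $V_-=0$, and with $\phi_0$ a rational approximation to a supersymmetry-breaking local minimum, in a theory known to have a supersymmetric vacuum.

In the reduction, wires become lines of expectation values in the quiver. The D-terms force one wire in each bundle to be turned on. The F-terms forbid two wires from crossing at a node of rank one, while wires cross freely at nodes of higher rank. The main obstacle is (2), which leaves only $O(L)$ free parameters for $L^2$ ranks. We overcome it by placing the important nodes on different diagonals.

### A. The brane configuration

*Layout.* Let $M=10\max(n,m)$, and consider a grid of points $(p,q)$ with $-3\le p,q\le M+3$. Number the clauses $g=0,1,\dots$. For clause $g$, put $r=3$ and $y_\alpha=10g+2\alpha$, and mark the following points:

$$\begin{aligned}
&s_\alpha=(-\alpha,\,y_\alpha), && t_\alpha=(M+4-\alpha,\,y_\alpha), && 1\le\alpha\le r,\\
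&s'_\alpha=(M+3-\alpha,\,y_\alpha-1), && t'_\alpha=(-\alpha,\,y_\alpha+3), && 1\le\alpha\le r-1,\\
&\text{holes at }(0,\,y_\alpha+1) && \text{and }(-\alpha,\,10g+8), && 1\le\alpha\le r.
\end{aligned}\tag{3}$$

The points $s,s'$ are *sources* and $t,t'$ are *sinks*. Write $[s,t]$ for the rectangle with lower left corner $s$ and upper right corner $t$. Wire $\alpha$ is the segment $[s_\alpha,t_\alpha]$. The *links* of the bundle are its wires together with

$$[s_\alpha,t'_\alpha],\quad[s'_\alpha,t_\alpha],\quad[s_{\alpha+1},t'_\alpha],\quad[s'_\alpha,t_{\alpha+1}],\qquad 1\le\alpha<r. \tag{4}$$

Choosing wire $\beta$ determines a perfect matching of the bundle's sources to its sinks. It consists of that wire, the first two links in (4) for $\alpha<\beta$, and the last two for $\alpha\ge\beta$.

For the variables, also numbered $g=0,1,\dots$ starting with $x_1$, use the same construction with $r=2$ and the two coordinates exchanged. Finally, mark the *crossing* of each pair of conflicting wires. The wire $\mathsf F$ runs along $p=2$, and the row $q=9$ contains no marked point.

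*Ranks.* Put $H=6(M+7)$ and $L=H(M+7)$. Identify $(p,q)$ with the node $(6p,Hq)$, so that links become rectangles of nodes. Let $w=(12,9H)$, a node on $\mathsf F$. Define

$$\mathcal K=\{-1,-2,-3\}\cup\{10g+2,\,10g+4,\,10g+6:\ 0\le g<M/10\}.$$

The marked points with both coordinates in $\mathcal K$ are exactly the $s_\alpha$ and the crossings. In (2), let $a,b,c$ equal 6, with these exceptions:

- $a(6p)=0$ and $b(Hq)=1$ for all grid coordinates $p,q$.
- $a(6p-1)=0$ for $p\in\mathcal K$, and $b(Hq-1)=0$ for $q\in\mathcal K$.
- $c(6p-Hq)=-1$ for a hole $(p,q)$, and $c(6p-Hq)=0$ for any other marked point.
- $a(10)=0$, $a(13)=-1$, $a(14)=-2$, $b(9H-1)=0$ and $b(9H+1)=1$.
- $c(12-9H+k)=-1,0,0,1,1$ for $k=-2,-1,0,1,2$.

If any term of (2) equals 6, then $3\le d_v\le18$. Otherwise $v=(6p,Hq)+(i,j)$ with $|i|\le2$ and $|j|\le1$. The numbers $6p-Hq$ are distinct multiples of 6 modulo $L$, so $c\ne6$ forces $(p,q)$ to be a marked point or $(2,9)$. Evaluating (2) in these cases gives all nodes of rank below 3:

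1. Sources, sinks and crossings have rank 1, and holes have rank 0.
2. The node displaced by $(-1,-1)$ from each $s_\alpha$, and from each crossing, has rank 0.
3. The ranks in the block centered on $w$ are as follows, where $*$ denotes a rank of at least 3:

$$\begin{matrix}*&0&1&0&0\\0&1&1&1&0\\0&0&1&0&*\end{matrix}\tag{5}$$

By (3) and (4), no link contains an empty node, and none contains a source or sink other than its own two corners. A node lies in at most three links: one horizontal segment, one vertical segment, and one full grid cell. Only $\mathsf F$ meets the block (5).

*FI terms.* Set $\zeta=-1$ at sources and $\zeta=+1$ at sinks. At the nodes $w_\pm=w\pm(1,0)$ set $\zeta=\pm\epsilon$, where $0<\epsilon\le1$. Set $\zeta=0$ elsewhere. Then $\sum_v d_v\zeta_v=0$ and $N=\Theta(M^4)$, and the configuration is computable in polynomial time.

Let $\tilde V$ denote $V$ with the two D-terms at $w_\pm$ omitted. The next two lemmas relate $\tilde V$ to $F$.

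**Lemma 2.** Each selection $\mathcal S$ gives an explicit point $\phi_{\mathcal S}$ with $\tilde V=0$ and $V=\epsilon^2$. These points lie in a compact set $\mathcal Z$ inside the box, which is the zero set of a quartic polynomial and on which $V=\epsilon^2$. Selections that differ in one bundle give points in the same component of $\mathcal Z$.

*Proof.* Consider a link with $k\times l$ nodes $(i,j)$, where $1\le i\le k$ and $1\le j\le l$. Choose a unit vector at each node, and write $[u]=\sin\frac{\pi u}{k+l}$. Give the arrows inside the link the positive values determined by

$$X_{ij}^2=\frac{[1]\,[i]\,[k-i]}{[k]\,[i+j-1]\,[i+j]},\qquad Y_{ij}^2=\frac{[1]\,[j]\,[l-j]}{[k]\,[i+j-1]\,[i+j]}, \tag{6}$$

where the subscript is the tail of the arrow. Set all other fields to zero. (The equations being solved also govern the mirror superpotential of a Grassmannian [15], where trigonometric solutions are familiar.)

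The product form of (6) gives $[X,Y]=0$. Moreover,

$$[i][k-i]+[j][l-j]=[i+j]\,\gamma,\qquad \gamma=\cos\frac{\pi\big((k-l)/2-i+j\big)}{k+l}.$$

Apply this identity at $(i,j)$ and at $(i-1,j-1)$. The sum of squared outgoing fields, at any node but the sink, is $[1]\gamma/([k][i+j-1])$. The sum of squared incoming fields, at any node but the source, is the same. This expression equals 1 at the source and at the sink. The D-terms of the link are therefore satisfied.

Now take a set of links with no two conflicting wires. At each node other than a source or sink, the ranks allow us to give these links orthogonal unit vectors. If $\phi^{e}$ is the solution (6) for link $e$, products of fields from different links vanish. Hence $\phi(\lambda)=\sum_e\lambda_e\phi^e$ solves the F-terms for all complex $\lambda_e$. Define $\phi_{\mathcal S}$ by setting $\lambda_e=1$ on the matchings of $\mathcal S$ and $\lambda_e=0$ otherwise. It solves every D-term except those at $w_\pm$.

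Consider the acyclic subquiver of $X$ and $Y$ arrows that lie within the grid region and do not touch $w_\pm$. For fields supported on it, $V=\tilde V+\epsilon^2$. Let $\mathcal Z$ be the zero set of $\tilde V$ in this linear space. On $\mathcal Z$, the traces of the D-terms say that the squared norms of the arrows form a flow of total supply less than $L^2$. By acyclicity each arrow has norm less than $L$, so $\mathcal Z$ is compact and lies in the box.

By King's theorem [16], points of $\mathcal Z$ are $\zeta$-semistable, semistability is a Zariski open condition, and the semistable F-term solutions map continuously onto the gauge quotient of $\mathcal Z$. This map sends each point of $\mathcal Z$ to its own orbit.

If two selections differ in one bundle, the union of their links has no conflict. The semistable $\lambda$ for this union form a nonempty Zariski open subset of a complex vector space, which is connected. The two points thus lie in one component of the quotient. Since the gauge group is compact and connected, they lie in one component of $\mathcal Z$. ∎

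The converse must allow arbitrary field values, including nonzero $Z$. Fix an integer $K\ge45L^2$ and put

$$\tau=K^{-2K},\qquad\eta=K^{-5K}.$$

Since $N\le1944L^2$, the ball $\|\phi\|\le K$ contains the box. We take $K=45L^2$ unless stated otherwise, so $\eta$ has polynomially many digits.

Let $u_\alpha$ be a unit vector at $s_\alpha$, and let $\ell_\alpha$ be the number of arrows in wire $\alpha$. The *amplitude* of the wire is $\|X^{\ell_\alpha}u_\alpha\|$ if it is horizontal and $\|Y^{\ell_\alpha}u_\alpha\|$ if it is vertical. Call the wire live if its amplitude exceeds $\tau$. Let $Y_-$ and $Y_+$ be the vertical fields entering and leaving $w$, and put $\mu=\min(|Y_-|^2,|Y_+|^2)$.

**Lemma 3.** If $\|\phi\|\le K$ and $\tilde V\le\eta^2$, then:

(a) no two live wires conflict;

(b) every bundle has a live wire;

(c) if $\mathsf T$ is not live, then $\mu\ge3/4$.

The proof is in the Appendix.

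### B. Stable vacua

Let $\xi_-$ and $\xi_+$ be the horizontal fields entering and leaving $w$. By (5), $\xi_-$ is the only field leaving $w_-$, and $\xi_+$ is the only field entering $w_+$. Using $\frac12z^2\ge\frac12\epsilon^2+\epsilon(z-\epsilon)$ for $z=\mp D_{w_\pm}$, we obtain

$$V\ge\tilde V+\epsilon^2-\epsilon\big(|\xi_-|^2+|\xi_+|^2\big).$$

The empty nodes in (5) also make $Y_+\xi_-$ and $\xi_+Y_-$ entries of $[X,Y]$, up to sign. Thus $\tilde V\ge2\mu(|\xi_-|^2+|\xi_+|^2)$, and

$$V\ge\epsilon^2+\tfrac14\tilde V\qquad\text{whenever }\mu\ge\tfrac23. \tag{7}$$

The point $\phi_*=\phi_{\mathcal S_0}$ uses the wire $\mathsf F$, so it has $\mu=1$ and $V=\epsilon^2$. By (7) it is a supersymmetry-breaking local minimum.

*Proof of Theorem 1(a) and (b).* Suppose EXTEND has answer yes, and take a selection $\mathcal S$ containing $\mathsf T$. At $\phi_{\mathcal S}$ all fields touching $w$ and $w_\pm$ vanish. Turning on $\xi_-=\xi_+=\sqrt z$ violates no F-term and gives

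$$V=(\epsilon-z)^2,\qquad0\le z\le\epsilon. \tag{8}$$

This path ends at a supersymmetric vacuum in the box.

Conversely, suppose a point in the box has $V<\epsilon^2$ and $V\le\eta^2$. Then $\mu<2/3$ by (7), so $\mathsf T$ is live by Lemma 3(c). Lemmas 3(a,b) and 1(b) give a solution with $x_1$ true. The same argument applies to a zero of $V$ outside the box, after enlarging $K$.

Taking $\epsilon=1$ and $\Delta=\eta^2$ proves the hardness claims in (a). The gap problem is in NP, because rounding a zero to polynomially many digits gives a certificate that $\min V\le\Delta$. Taking $\epsilon=\eta$ makes $\phi_*$ a global minimum iff EXTEND has answer no, which proves (b). ∎

### C. Metastable vacua

The two answers to REACH give different environments for $\phi_*$. Put $\Delta=\eta^2/4$.

*If the answer is yes,* Lemmas 1(a) and 2 give a flat path from $\phi_*$ to a point $\phi_{\mathcal S}$ with $\mathsf T\in\mathcal S$. From there (8) descends to $V=0$. There is no barrier.

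*If the answer is no,* consider any path in the box that starts at $\phi_*$ and has $V\le\epsilon^2+\Delta$. On any initial segment with $\mu\ge2/3$, (7) gives $\tilde V\le\eta^2$. By Lemmas 3 and 1(b), all readings on this segment are connected to $x^0$. Hence $\mathsf T$ is never live there, and Lemma 3(c) improves the bound to $\mu\ge3/4$. By continuity $\mu\ge3/4$ on the whole path, so $V\ge\epsilon^2$ on it. Every route to lower energy must therefore climb by more than $\Delta$.

*Proof of Theorem 1(c).* Take $\epsilon=1$, $V_-=0$ and $V_+=1+\Delta$. Using (6), round $\phi_*$ to a rational point $\phi_0$ such that $V\le V_+$ on the segment between them. Polynomially many digits suffice. The two cases above then reduce REACH to ESCAPE. The hard instances of REACH have a known solution with $x_1$ true, and hence a supersymmetric vacuum.

For membership, use the fact that connectivity of two points in a semialgebraic set is decidable in PSPACE [17]. Apply it to $(\phi_0,0)$ and $(\phi_0,1)$ in

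$$\big(\{V\le V_+\}\times\{0\}\big)\cup\big(\{V\le V_-\}\times[0,1]\big)\cup\big(\text{box}\times\{1\}\big),$$

with both sublevel sets restricted to the box. ∎

## IV. COMPLEXITY OF VACUUM LIFETIMES

The semiclassical decay rate of a vacuum $\phi_*$ of energy $V_*$ is proportional to $e^{-B}$. For a radial profile $\phi(\rho)$ that stays in the allowed field range and tends to $\phi_*$ at infinity, let

$$T=\pi^2\!\int_0^\infty|\phi'|^2\rho^3d\rho,\qquad U=2\pi^2\!\int_0^\infty(V-V_*)\rho^3d\rho.$$

The bounce action is given by the reduced variational problem [18]

$$B=\inf_{U<0}\ \max_{\lambda>0}\,(\lambda^2T+\lambda^4U)=\inf_{U<0}\frac{T^2}{4|U|}. \tag{9}$$

For a false vacuum with positive definite Hessian, in a quartic potential that is bounded below, (9) is attained and equals the least action of any bounce [19]. For the brane vacua, which have flat directions, we take (9) as the definition.

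**Theorem 2.** For every fixed $k$, approximating $B$ within a factor $2^{N^k}$ is PSPACE-hard in each of the following settings:

(a) false vacua of brane configurations with ranks at most 18 and rational FI terms;

(b) false vacua with positive definite Hessian, for rational quartic potentials on $\mathbb R^N$ with positive definite quartic part.

We first turn the thin-wall estimate [18] into a pair of bounds.

**Lemma 4.** Suppose $V\ge V_*-Ch$ on the field range, where $C\ge1$ and $h>0$.

(a) Suppose a path of length $\ell$, along which $V\le V_*+Ch$, joins $\phi_*$ to a point with $V\le V_*-h$. Then $B\le(120\pi C)^2\ell^4/h$.

(b) Suppose $V\ge V_*$ and $|\nabla V|\le\Lambda$ on the path component of $\phi_*$ in $\{V\le V_*+\Delta\}$. Then $B\ge27\pi^2\sigma^4/(2C^3h^3)$, where $\sigma=\Delta^{3/2}/(2\Lambda)$.

*Proof.* (a) Let the profile sit at the endpoint for $\rho\le1$, and traverse the path at constant speed for $1\le\rho\le1+1/(32C)$. Using $(1+z)^4-1\le15z$ for $0\le z\le1$ gives $T\le120\pi^2C\ell^2$ and $U\le-\pi^2h/4$.

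(b) A profile with $U<0$ must leave the component. Let $\rho_0$ be the largest radius at which $V=V_*+\Delta$. For $\rho\ge\rho_0$,

$$\tfrac12|\phi'|^2+V-V_*\ \ge\ \Lambda^{-1}\,|dV/d\rho|\,\sqrt{2(V-V_*)},$$

and the integral of the right side over $\rho\ge\rho_0$ is at least $\sigma$. Hence $T+U\ge2\pi^2\sigma\rho_0^3-\frac12\pi^2Ch\rho_0^4$. Dilate the profile so that $\rho_0=3\sigma/(Ch)$. ∎

The ratio of the lower bound to the upper bound grows as $h^{-2}$. It therefore suffices to realize case (a) for yes instances of REACH and case (b) for no instances, with $C$, $\ell$, $\Lambda$ and $1/\Delta$ bounded by $2^{\mathrm{poly}(N)}$ independently of $h$. A choice $h=2^{-\mathrm{poly}(N)}$ then separates the two bounds by more than the square of the approximation factor.

*Proof of Theorem 2(a).* Use Sec. III C with $h=\epsilon^2$ and $C=1$. The gradient is polynomially bounded on the box, so only $\ell$ needs an estimate. By [20], a component of the zero set of a real polynomial of degree $\nu$ in $N$ variables, if contained in a ball of radius $R$, has geodesic diameter $O\big(R\sqrt N\,\nu(4\nu-5)^{N-2}\big)$. Applied to $\mathcal Z$, this gives $\ell=2^{O(N)}$. ∎

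*Proof of Theorem 2(b).* Take one real field $\phi_\alpha$ per wire, and let $C-1$ be the number of bundles. Put

$$V_0=\sum_{\text{bundles}}\Big(\sum_{\alpha\in\text{bundle}}\phi_\alpha^2-1\Big)^2+\sum_{\text{conflicts }\alpha\beta}\phi_\alpha^2\phi_\beta^2,$$

$$V=V_0+h\Big(\sum_{\alpha\notin\mathcal S_0}\phi_\alpha^2-C\phi_{\mathsf T}^4\Big), \tag{10}$$

where $2Ch\le\Delta=1/(64C^2)$. The quartic part is positive definite. The indicator vector $\phi_*$ of $\mathcal S_0$ is a critical point with $V_*=0$, and its Hessian is diagonal with entries at least $2h$. It is a false vacuum, since any selection containing $\mathsf T$ has $V\le-h$.

From $\phi_{\mathsf T}^4\le2+2V_0$ we obtain $V\ge V_0/2-2Ch$. Lemma 4 thus applies with $2C$ in place of $C$.

In a yes instance, realize each step of Lemma 1(a) by rotating one field into another along a quarter circle. The resulting path has length $2^{O(N)}$, satisfies $V_0=0$ and $V\le Ch$, and ends at $V\le-h$.

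In a no instance, call a wire live if $\phi_\alpha^2>1/(4C)$. Where $V\le\Delta$ we have $V_0\le1/(16C^2)$, so each bundle has a live wire and no two live wires conflict. By Lemma 1(b), $\mathsf T$ is never live on the component of $\phi_*$. There $C\phi_{\mathsf T}^4\le\phi_{\mathsf T}^2$, so $V\ge0$. The fields on this component are $O(1)$, so the gradient is polynomially bounded. ∎

## V. DISCUSSION

Supersymmetry, a fixed superpotential and tadpole cancellation do not make the vacuum problem easy. In one explicit family of string constructions, finding the stable vacuum is NP-hard, certifying it is co-NP-hard, and detecting a barrier is PSPACE-complete.

The results have limits. They are worst-case statements about classical potentials in noncompact backgrounds, with the blow-up modes held fixed. Closed string dynamics and quantum corrections can change the vacuum structure, in particular by lifting flat directions. Theorem 2(b) shows that flat directions at the vacuum are not the source of the hardness in field theory. We have not determined the complexity of testing local minimality for the potentials (1), and the extension to compact models is open.

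### A. Practical implications

Unless $\mathrm P=\mathrm{NP}$, no polynomial time method decides solvability of the F- and D-term equations for all D-brane quivers. This conclusion does not depend on the gauge couplings, because positive reweighting of the terms in (1) does not move its zeros. The reduction has $N=O((n+m)^4)$, so the exponential time hypothesis [21] excludes algorithms running in time $2^{o(N^{1/4})}$.

Computing the mass matrix also leaves the harder part of a stability analysis undone. For the vacua of (10), local minimality is immediate, while even a crude estimate of the bounce action is PSPACE-hard.

### B. Cosmological implications

In the complexity measure of [22], whether rolling solutions or vacua are preferred depends on vacuum lifetimes, as observed in [2]. Theorem 2 rules out a general efficient method for estimating the exponents of those lifetimes unless $\mathrm P=\mathrm{PSPACE}$. It also rules out an efficient quantum method unless $\mathrm{BQP}=\mathrm{PSPACE}$.

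The hard instances have exponentially small energy splittings, and gravity is neglected. They bear on comparisons among extremely long-lived vacua, such as those that enter measures for eternal inflation. They do not show that it is hard to compare a lifetime with the present age of the universe.

## APPENDIX: PROOF THAT LOW ENERGY CONFIGURATIONS ENCODE SOLUTIONS

We prove Lemma 3. Its hypotheses imply that $X,Y,Z$ have norm at most $K$, that their three commutators have norm at most $\eta$, and that $D$ has norm at most $2\eta$ away from $w_\pm$. Also $\dim E\le K$.

Reordering a word of length at most $2L$ in $X,Y,Z$ takes at most $2L^2$ adjacent swaps. It therefore changes the operator by at most $\omega=K^{2L}\eta$.

Let $R_\alpha(i,j)$ be the rectangle of nodes from $s_\alpha$ to $s_\alpha+(i,j)$. If it contains an empty node, some ordering of $X^iY^j$ passes through that node and annihilates $u_\alpha$. Every ordering then sends $u_\alpha$ to a vector of norm at most $\omega$. The same bound holds for any word containing $Z$, since $Zu_\alpha=0$.

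*Part (a).* Suppose a horizontal wire $\alpha$ conflicts with a vertical wire. Their crossing has rank one. Let $e$ be a unit vector there, and write $X^iu_\alpha=ze$ for the appropriate $i$. The two amplitudes are at most $K^L|z|$ and $K^L\|Y^He\|$.

The rectangle $R_\alpha(i,H)$ contains the hole $(0,y_\alpha+1)$, so $|z|\,\|Y^He\|=\|Y^HX^iu_\alpha\|\le\omega$. The product of the amplitudes is thus at most $K^{2L}\omega<\tau^2$, and the wires cannot both be live.

*Part (b).* Suppose a bundle has no live wire. We construct an almost invariant subspace that violates King's stability inequality [16].

Let $\mathcal U$ be the indexed family of vectors $X^iY^ju_\alpha$, with $\alpha$ in the bundle, for which $R_\alpha(i,j)$ contains neither an empty node nor $t_\alpha$. For a horizontal bundle, the holes in (3) confine these vectors to two kinds of region, given in grid coordinates by

$$-\alpha\le p<0,\qquad y_\alpha\le q<10g+8,$$

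and

$$-\alpha\le p<M+4-\alpha,\qquad y_\alpha\le q<y_\alpha+1.$$

For a vertical bundle the regions are transposed. Thus $|\mathcal U|\le3L^2\le K$. The only sinks in these regions are the $r-1$ points $t'_\alpha$ of the bundle. The node $w_-$ lies in none of the regions. The node $w_+$ lies only in the strip of $\mathsf F$, where the empty node $w+(1,-1)$ excludes it.

Put $\delta=K^{-K-1}$, which exceeds $\omega+K^L\tau$. For $\Phi\in\{X,Y,Z\}$ and $v\in\mathcal U$, the vector $\Phi v$ is within $\delta$ either of zero or of the member of $\mathcal U$ with the corresponding exponent raised by one. Indeed, if the enlarged rectangle is not allowed, it contains an empty node or $t_\alpha$. In the latter case we reorder the word so that it first traverses the wire, whose amplitude is at most $\tau$. The case $\Phi=Z$ was treated above.

Let $G=\sum_{v\in\mathcal U}vv^\dagger$. It is block diagonal over the nodes and has at most $K$ eigenvalues. Hence for some $\lambda=K^{-2k}$ with $0\le k\le K$, it has no eigenvalue in $[\lambda/K^2,\lambda)$. Let $\Pi$ be its spectral projector for $[\lambda,\infty)$. Then $\Pi\le G/\lambda$ and $\operatorname{tr}\big((1-\Pi)G\big)\le\lambda/K$. Since raising an exponent is injective,

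$$\|(1-\Pi)\Phi\Pi\|^2\le\frac1\lambda\sum_{v\in\mathcal U}\|(1-\Pi)\Phi v\|^2\le\frac1\lambda\Big(\frac{2\lambda}{K}+2K\delta^2\Big)\le\frac4K. \tag{A1}$$

At each of the $r$ sources $s_\alpha$ we have $G\ge1$, so $\Pi=1$ there. Among nodes with $\zeta>0$, the projector can be nonzero only at the $r-1$ sinks $t'_\alpha$. Therefore $\operatorname{tr}\Pi\zeta\le-1$. On the other hand,

$$\operatorname{tr}\Pi[\Phi,\Phi^\dagger]=\|\Pi\Phi(1-\Pi)\|^2-\|(1-\Pi)\Phi\Pi\|^2.$$

Since $\Pi$ vanishes at $w_\pm$, we also have $|\operatorname{tr}\Pi D|\le2\sqrt K\,\eta\le1/K$. Taking the trace of the definition of $D$ against $\Pi$ gives

$$1\le-\operatorname{tr}\Pi\zeta\le\sum_{\Phi}\|(1-\Pi)\Phi\Pi\|^2+\frac1K. \tag{A2}$$

By (A1) the right side is at most $13/K$, a contradiction.

*Part (c).* Suppose $\mathsf T$ is not live, and fix one of the two arrows $Y_\pm$. Repeat part (b) for the bundle of $x_1$, with one change: for the wire $\mathsf F$, exclude rectangles containing the head of this arrow in place of those containing its sink.

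Let $Y'$ be $Y$ with this arrow set to zero. A rectangle based at the source of $\mathsf F$ that contains the head and has positive width also contains the empty node $w+(1,-1)$. A rectangle of zero width can reach the head only through the deleted arrow. Hence (A1) holds for $X$, $Y'$ and $Z$, with no assumption on the amplitude of $\mathsf F$.

Restoring the arrow adds at most $|Y_\pm|^2$ to the right side of (A2). It follows that $|Y_\pm|^2\ge1-13/K\ge3/4$. ∎
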